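# Learning Deterministic One-Counter Automata from Arbitrary Counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew, Penelle and Sreejith learn a minimal counter-synchronous real-time one-counter automaton with $n^5+1$ equivalence queries and $n^5+1$ SAT calls, assuming shortest counterexamples. We need only $n^2+2n$ equivalence queries and $O(\log n)$ SAT calls, and we allow arbitrary counterexamples. The exponent 2 is optimal among bounds independent of the alphabet. We also learn general deterministic one-counter automata in polynomial time from membership queries and ordinary equivalence queries alone. The later polynomial-time algorithm of the same authors requires shortest counterexamples.

## 1. Introduction

### 1.1 Model

Fix an alphabet $\Sigma$ of size $k$. A *deterministic real-time one-counter automaton* (DROCA) has a finite state set $Q$, an initial state, a set of accepting states, and maps
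$$\delta_0:Q\times\Sigma\to Q\times\{0,1\},\qquad \delta_1:Q\times\Sigma\to Q\times\{-1,0,1\}.$$
In a configuration $(q,h)$ it uses $\delta_0$ if $h=0$ and $\delta_1$ otherwise. The counter starts at zero, and acceptance is by final state.

In a *DOCA*, $\delta_1(q,a)$ may also be a *reset* $(q_0,\dots,q_{p-1})$ of period $p$, which leads from $(q,h)$ to $(q_{h\bmod p},0)$. The *size* is the maximum of $|Q|$ and the periods. This normal form is polynomially equivalent to the classical model with $\varepsilon$-moves [5, 17]; see Section 6.1.

Let $A$ be the target. A *membership query* returns its acceptance bit $A(w)$. A *counter value query* returns its counter value $\mathrm{ce}(w)$ after reading $w$. An *equivalence query* on a hypothesis $H$ returns "yes" or a word on which $A$ and $H$ differ in acceptance.

Two DROCAs are *synchronously equivalent* if they agree on every word in both acceptance and counter value. A *synchronous equivalence query* returns "yes" or a word violating this condition.

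Throughout, $m$ is the length of the longest counterexample received so far.

### 1.2 Previous results

The algorithms of Neider and Löding [14] and of Bruyère, Pérez and Staquet [6] use additional query types and are exponential in the worst case. The best previous guarantees are both due to Mathew, Penelle and Sreejith.

* **With counter values [12].** For an $n$-state DROCA, a minimal synchronously equivalent DROCA can be learnt with $n^5+1$ synchronous equivalence queries, $n^5+1$ SAT calls, and polynomially many membership and counter value queries. Counterexamples must be shortest.
* **Without counter values [13].** The algorithm OL\* learns DOCAs whose resets have period 1 in polynomial time from membership and equivalence queries. Counterexamples must again be shortest.

Guha et al. [8] give a semi-algorithm that performs well in experiments.

Much earlier, Berman and Roos [4] announced polynomial-time learning of one-counter languages, and Fahmy and Roos [7] treated the real-time case. Later authors report that they could not verify proofs in these works [5, 6], and [13] regards the problem as previously open. Relative to that announcement, our contribution is a complete proof, with the guarantees of Theorem 3.

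### 1.3 New results

All our learners are deterministic and are not told $n$.

**Theorem 1.** Let the target be a DROCA with $n$ states. There is a learner that uses membership queries, counter value queries, and at most
$$n^2+2n$$
synchronous equivalence queries with arbitrary counterexamples. It runs in time $\mathrm{poly}(n,k,m)$. Its hypotheses are DROCAs with $O(n^4)$ states, and the last is synchronously equivalent to the target. A minimal synchronously equivalent DROCA is then obtained with $O(\log n)$ SAT calls and no further queries.

**Theorem 2.** For all large $n$ there is a family of DROCAs with at most $n$ states and at most $n$ letters on which every deterministic learner needs, in the worst case, either $n^{\omega(1)}$ membership queries or $n^{2-o(1)}$ equivalence queries. This holds for ordinary and synchronous equivalence queries, even with shortest counterexamples, free counter value queries, arbitrary hypotheses and unlimited computation.

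**Theorem 3.** A DOCA of size $n$ can be learnt in time $\mathrm{poly}(n,k,m)$ from membership queries and equivalence queries with arbitrary counterexamples. Independently of $m$, the number of equivalence queries is $\mathrm{poly}(n,k)$ and the hypotheses are DOCAs of size $O(n^{14})$.

The same holds for DROCAs, and for DOCAs with resets of period 1, with hypotheses in the respective class. In each case, $O(\log n)$ SAT calls then give an equivalent automaton of minimum size in the class.

Theorem 1 improves the main theorem of [12] in equivalence queries, in SAT calls, and in the assumption on the teacher. Theorem 2 shows that its exponent is optimal; for finite automata, $n$ equivalence queries suffice over every alphabet [1]. Theorem 3 removes the shortest-counterexample assumption from [13] and covers the full classical model.

**Ideas used.** Our counterexample analysis follows Rivest and Schapire [15]. Using pumped words $xy^iz$ to expose the counter is suggested by [13, 17]. Annotating letters with counter updates appears in [6]. Hankel rank is the standard progress measure for learning weighted word and tree automata [3, 9, 11]; see [10] for visibly pushdown automata. Lemma 9 adapts a linear-dependence argument from [12]. The lower bound hides passwords in a graph of Ruzsa–Szemerédi type [16], built from Behrend's sets [2].

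## 2. Learning by refuting claims

Put $\mathrm{out}(w)=(A(w),\mathrm{ce}(w))$ in Sections 3 and 4, and $\mathrm{out}(w)=A(w)$ in Section 6. The output of a hypothesis in a configuration is defined correspondingly. Write $u\equiv v$ if $\mathrm{out}(ut)=\mathrm{out}(vt)$ for all $t$. Words that reach the same configuration of $A$ are equivalent.

A *claim* is a statement of one of three forms:

* $u\equiv v$;
* $u_i\equiv v_i$ for all $i\ge i_0$;
* $\mathrm{out}(u_i)=o_i$ for all $i\ge0$, called an *output claim*.

The learner marks a claim as *refuted* when its queries show one of its instances to be false. A true claim is never refuted.

A hypothesis $H$ is *supported* by a set of claims if there is a map $\alpha$ from its reachable configurations to words, sending the initial configuration to $\varepsilon$, with two properties.

1. For every step $c\xrightarrow{a}c'$, there is a chain of words from $\alpha(c)a$ to $\alpha(c')$ whose consecutive members have the form $ut,vt$, where $u\equiv v$ is an instance of one of the claims.
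2. For every $c$, the equality between $\mathrm{out}(\alpha(c))$ and the output of $H$ in $c$ is true by construction or is an instance of one of the claims.

**Lemma 4.** From any counterexample to $H$, the learner can refute a supporting claim.

*Proof.* Let the counterexample $w$ lead $H$ to $c$. For each step of the run, append the unread suffix of $w$ to the words in the corresponding chain. This gives one chain from $w$ to $\alpha(c)$. Query all its words.

If two consecutive outputs differ, the claim linking them is refuted. Otherwise $\mathrm{out}(\alpha(c))=\mathrm{out}(w)$, which differs from the output of $H$ in $c$. This refutes an output claim. ∎

Both learners run in phases $N=1,2,\dots$, each starting from scratch. A phase repeatedly builds a hypothesis supported by unrefuted claims, submits it, and applies Lemma 4. It may also *abort*, and then the next phase begins. We will verify the following.

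* **(P1)** For any target, phase $N$ uses only $\mathrm{poly}(N,k)$ claims in total. Each hypothesis is built in time $\mathrm{poly}(N,k)$. The chain for a counterexample $w$ is computed in time $\mathrm{poly}(N,k,|w|)$.
* **(P2)** Phase $N=n$ does not abort.

Each counterexample refutes a new claim. Hence (P1) and (P2) imply success by phase $n$, after $\mathrm{poly}(n,k)$ hypotheses and $\mathrm{poly}(n,k,m)$ time.

## 3. A polynomial-time synchronous learner

**Proposition 5.** In the setting of Theorem 1, there is a learner that runs in time $\mathrm{poly}(n,k,m)$ and submits $\mathrm{poly}(n,k)$ hypotheses, each a DROCA with $O(n^4)$ states.

We describe phase $N$.

### Representatives

Keep a list $U$, initially $(\varepsilon)$, of words with counter value at most $N+1$. For such a word $w$, let $\mathrm{rep}(w)$ be the first $u\in U$ with $\mathrm{ce}(u)=\mathrm{ce}(w)$ for which $w\equiv u$ is unrefuted. If there is none, append $w$ and put $\mathrm{rep}(w)=w$.

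The members of $U$ are pairwise inequivalent. Abort if more than $N$ of them have the same counter value. This cannot happen for $N=n$.

Call $u\in U$ *high* if $\mathrm{ce}(u)=N+1$, and *low* otherwise.

### Plans

A high word $w$ has one *plan* for each pair $1\le h<h+d\le N+1$. Write $w=xyz$, where $x$ and $xy$ are the longest prefixes with counter values $h$ and $h+d$.

A *ray* of this plan is a pair $\rho=(j,t)$, representing the words
$$\rho(i)=xy^{j+i}t\qquad(i\ge0).$$
Its *base* is $b(\rho)=\mathrm{ce}(\rho(0))$. The plan keeps a list $R$ of rays, initially containing only $\rho_0=(1,z)$. Each $\rho\in R$ has the output claim
$$\mathrm{out}(\rho(i))=\bigl(A(\rho(0)),\ b(\rho)+di\bigr)\quad\text{for all }i\ge0.$$
Its instance $i=1$ is tested as soon as $\rho$ enters $R$.

For $\rho=(j,t)\in R$ and $a\in\Sigma$, put
$$\sigma=(j,ta)\ \text{ if } b(\rho)>0,\qquad \sigma=(j+1,ta)\ \text{ if } b(\rho)=0.$$
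The *successor* of $(\rho,a)$ is the first $\rho'\in R$ such that $\Delta=(b(\sigma)-b(\rho'))/d$ is a nonnegative integer and the claim
$$\sigma(i)\equiv\rho'(i+\Delta)\quad\text{for all }i\ge0 \tag{1}$$
is unrefuted. If there is none, append $\sigma$ to $R$ and take $\rho'=\sigma$.

The plan *dies* if one of its output claims is refuted or if $|R|>N(N^2+N+1)$. For each high word, use its first plan that is alive after all its successors have been computed. Abort if there is none.

**Lemma 6.** If $N=n$, every high word has a plan that never dies.

*Proof.* Among the longest prefixes with counter values $1,\dots,N+1$, two reach the same state. Take the corresponding plan. We show by induction that for every $\rho\in R$ there is a state $q_\rho$ such that
$$\rho(i)\text{ reaches }(q_\rho,\ b(\rho)+di)\quad\text{for all }i\ge0. \tag{2}$$
This holds for $\rho_0$, because $y$ returns to its starting state, adds $d$ to the counter, and $yz$ is read with positive counter. Every $\sigma$ is obtained by appending a letter to a ray that satisfies (2) and has positive base. The same transition applies for all $i$, so $\sigma$ satisfies (2). In particular, all output claims are true.

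Call $(q_\rho,\ b(\rho)\bmod d)$ the *type* of $\rho$. If some $\rho'\in R$ has the type of $\sigma$ and $b(\rho')\le b(\sigma)$, then (1) is true and $\sigma$ is not appended. Thus the pairs $(q_\rho,b(\rho))$ for $\rho\in R$ are distinct.

The maximum base starts at $N+1>d$. It increases by at most one at a time, and only when a new type appears. There are at most $Nd\le N^2$ types, so all bases are at most $N^2+N$. Hence $|R|\le N(N^2+N+1)$. ∎

### The hypothesis

The states are the low words and the rays of the chosen plans. The initial state is $\varepsilon$. A word $u$ is accepting if $A(u)=1$, and a ray $\rho$ is accepting if $A(\rho(0))=1$. The transitions on $a$ are as follows.

* From a low word $u$, in the mode given by the sign of $\mathrm{ce}(u)$, add $\mathrm{ce}(ua)-\mathrm{ce}(u)$. Go to $\mathrm{rep}(ua)$ if that word is low, and otherwise to the initial ray of its plan.
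* From $\rho$ with positive counter, go to the successor $\rho'$. Add $b(\sigma)-b(\rho)$ if $b(\rho)>0$, and $b(\sigma)-d$ if $b(\rho)=0$. The latter lies in $\{-1,0,1\}$ because $\mathrm{ce}(\rho(1))=d$ was tested.
* From $\rho$ with $b(\rho)=0$ and zero counter, add $\mathrm{ce}(\rho(0)a)$ and go to $\mathrm{rep}(\rho(0)a)$.

The remaining transitions are arbitrary.

By induction, every reachable configuration has the form $(u,\mathrm{ce}(u))$ or $(\rho,b(\rho)+di)$ with $i\ge0$. Let $\alpha$ map these to $u$ and $\rho(i)$. A step of the second kind takes index $i$ to $i+\Delta$ if $b(\rho)>0$, and to $i-1+\Delta$ if $b(\rho)=0$. In both cases it is justified by (1). The other steps are justified by the claims defining $\mathrm{rep}$. So the hypothesis is supported by unrefuted claims.

There are at most $N$ high words, so the hypothesis has $O(N^4)$ states.

*Proof of Proposition 5.* Lemma 6 gives (P2). For (P1), all lists only grow during a phase and have polynomially bounded length, and each high word has $O(N^2)$ plans. Thus polynomially many words, rays and claims occur.

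It remains to bound word lengths. The *tail* of a word is its part after the last visit to counter value zero. A word appended to $U$ is either $ua$ with $u\in U$, or $\rho(0)a$ with $b(\rho)=0$. By induction, all tails in $U$ have length at most $|U|$. Every $y$ is a factor of such a tail, so $|y|\le N(N+2)$.

Each new member of $U$, and the first word of each new ray, is therefore at most $N(N+2)+1$ letters longer than an earlier one. All these words have polynomial length, and (P1) follows. ∎

## 4. Reducing the number of equivalence queries

We test each hypothesis on a carefully chosen sample before showing it to the teacher. Successive hypotheses that pass the test will have strictly increasing rank.

### 4.1 A rank bounded by $n^2+2n$

Let $\Gamma=\Sigma\times\{-1,0,1\}$. Its letters are *down*, *flat* or *up* according to their annotation. The *height* of a word is the sum of its annotations. A word is *legal* if all its prefixes have nonnegative height, and *balanced* if it is legal and has height zero.

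For a DROCA $B$, define $f_B$ on legal words, with values in $\mathbb F_3$. Put $f_B(w)=0$ if the annotations are not the counter updates of $B$ on the underlying word. Otherwise put $f_B(w)=1$ if $B$ rejects that word and $f_B(w)=2$ if it accepts.

Values of $f_A$ can be computed by queries. If $f_A(w)\ne f_H(w)$, some prefix of the underlying word is a counterexample to $H$. Conversely, annotating a counterexample with the updates of $A$ gives a word on which $f_A$ and $f_H$ differ.

We use two sorts of elements and contexts.

| Sort | Elements | Contexts |
|---|---|---|
| 1 | legal words | $\square\,t$ with $t$ legal |
| 2 | balanced words | $u\,\square\,t$ with $ut$ legal and $u$ of positive height |

Write $C[v]$ for the result of substituting $v$ for $\square$ in $C$. For a function $f$ on legal words, let $M_s(f)$ be the matrix of sort $s$ with entry $f(C[v])$ in row $v$ and column $C$. Put
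$$\operatorname{rk}f=\operatorname{rank}M_1(f)+\operatorname{rank}M_2(f).$$

**Lemma 7.** If $B$ has $n$ states, then $1\le\operatorname{rk}f_B\le n^2+2n$.

*Proof.* The lower bound follows from $f_B(\varepsilon)\ne0$.

Let $\mu_j(a,e)$ be the zero–one matrix whose $(p,q)$ entry is 1 exactly when $\delta_j(p,a)=(q,e)$. Let $\mu(w)$ be the product along $w$, using $\mu_0$ for letters read at height zero and $\mu_1$ for the others. Let $\mu_1(w)$ use $\mu_1$ throughout. Then $f_B(w)=\iota\,\mu(w)\,\eta$ for fixed vectors $\iota,\eta$.

For legal $u,t$, the matrix $\mu(ut)$ equals $\mu(u)\mu(t)$ if $u$ is balanced, and $\mu(u)\mu_1(t)$ otherwise. So $M_1(f_B)$ consists of two groups of rows, each of rank at most $n$.

In a context of sort 2, a balanced word $v$ is read at positive height. Its row is therefore a linear function of $\mu_1(v)$, and $M_2(f_B)$ has rank at most $n^2$. ∎

### 4.2 A test set

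All elements are generated from the constant $\varepsilon$ of each sort by the following operations, where $a$ is up and $b$ is down.

* Sort 1: $u\mapsto uc$ with $c$ flat or up, and $(u,v)\mapsto uavb$ with $v$ of sort 2.
* Sort 2: $u\mapsto uc$ with $c$ flat, and $(u,v)\mapsto uavb$ with both arguments of sort 2.

To see this, remove the last letter of a word, splitting at its matching up letter if it is down.

Fixing all but one argument of an operation, and placing the result in a context, gives a context for the remaining argument. We call this *context closure*.

Suppose $f$ has finite rank. For each sort $s$, choose elements $I_s$ and contexts $J_s$ that index an invertible submatrix of $M_s(f)$ of maximum size. Let $I_s^+$ consist of $I_s$, the word $\varepsilon$, and all results of sort $s$ of one operation applied to arguments from $I_1,I_2$. Define
$$T(f)=I_1\cup\{C[v]: s\in\{1,2\},\ v\in I_s^+,\ C\in J_s\}.$$

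**Lemma 8.** If $g$ agrees with $f$ on $T(f)$, then $\operatorname{rk}g\ge\operatorname{rk}f$. Equality implies $g=f$.

*Proof.* The chosen invertible submatrices are shared by $f$ and $g$, which gives the inequality.

Suppose equality holds. Then the rows $I_s$ form a basis of the row space of both $M_s(f)$ and $M_s(g)$. Let $\lambda_f(v)$ and $\lambda_g(v)$ be the coordinate vectors of row $v$ in these bases. They are determined by the entries in the columns $J_s$, so they agree for $v\in I_s^+$.

Let $\omega$ be a binary operation. Applying context closure to each argument in turn gives
$$\lambda_f(\omega(u,v))=\sum_{r,r'}\lambda_f(u)_r\,\lambda_f(v)_{r'}\,\lambda_f(\omega(r,r')),$$
where $r,r'$ range over the bases of the appropriate sorts. The same identity holds for $g$, and analogous identities hold for unary operations. By structural induction, $\lambda_f=\lambda_g$.

Using the context $\square$ of sort 1, we conclude that
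$$f(u)=\sum_{r\in I_1}\lambda_f(u)_r f(r)=\sum_{r\in I_1}\lambda_g(u)_r g(r)=g(u).\qquad∎$$

### 4.3 Computing the test set

**Lemma 9.** Suppose $\nu_0,\nu_1$ assign $E\times E$ matrices over $\mathbb F_3$ to an alphabet of up, flat and down letters. Define $\nu(w)$ as $\mu(w)$ was defined. In polynomial time one can compute a list of balanced words whose matrices span those of all balanced words. The same holds for legal words of positive height.

*Proof.* The *peak* of a word is the maximum height of its prefixes. Let $V_h$ be the span of $\nu_1(v)$ over balanced words $v$ of peak at most $h$. Then $V_{h+1}$ is the unital algebra generated by the matrices $\nu_1(c)$ with $c$ flat and the spaces $\nu_1(a)V_h\nu_1(b)$ with $a$ up and $b$ down. The increasing chain $(V_h)$ is thus constant once two consecutive terms agree. Its limit is $V=V_{E^2}$.

Let $P_j$ be the span of $\nu(w)$ over legal words of height between 1 and $j$. Splitting at the last unmatched up letter gives
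$$P_{j+1}=P_1+\sum_{a\text{ up}}\operatorname{span}\bigl(P_j\,\nu_1(a)\,V\bigr).$$
So this chain is constant from $j=E^2$ on.

It therefore suffices to consider words of height $j\le E^2$. Such a word consists of flat letters and blocks $avb$ at height zero, followed by $a_1v_1\cdots a_jv_j$, where the $a_i$ are up and all $v,v_i$ are balanced. The matrix of each of these balanced factors lies in $V_{E^2}$. Expanding linearly shows that words of peak at most $2E^2$ suffice for both spans.

Now keep one list for each height $0,\dots,2E^2$, starting with $\varepsilon$ at height zero. Extend each listed word by each letter. Keep an extension if its height is in range and its matrix is outside the span of the list at that height.

At most $E^2(2E^2+1)$ words are kept. They form a prefix-closed set, so this also bounds their lengths. By induction on length, the matrix of every legal word of peak at most $2E^2$ lies in the span of the list at its height. ∎

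**Lemma 10.** Given a DROCA $H$, a set $T(f_H)$ can be computed in polynomial time.

*Proof.* For each sort, it suffices to find a polynomial-size submatrix that has the rank of the whole matrix. Gaussian elimination then gives $I_s$ and $J_s$. Let $\mu_0,\mu_1$ be the matrices of $H$. By the proof of Lemma 7, the lists of Lemma 9 give:

* spanning rows of sort 1, using $\nu_j=\mu_j$;
* spanning columns of sort 1, using $\nu_j=\mu_j\oplus\mu_1$;
* spanning rows $L$ of sort 2, using $\nu_0=\nu_1=\mu_1$ and the balanced list.

For columns of sort 2, treat $\square$ as a flat letter. For $v\in L$ and $c\in\Gamma$, put
$$\nu^v_j(c)=\begin{pmatrix}\mu_j(c)&0\\0&\mu_j(c)\end{pmatrix},\qquad
\nu^v_0(\square)=0,\qquad
\nu^v_1(\square)=\begin{pmatrix}0&\mu_1(v)\\0&0\end{pmatrix}.$$
The upper right block of $\nu^v(C)$ is $\mu(C[v])$ if $C$ is a context of sort 2, and is zero for every other legal word $C$. Apply Lemma 9 to $\bigoplus_{v\in L}\nu^v$. The contexts in the resulting lists span all columns restricted to the rows $L$, as required. ∎

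### 4.4 Proof of Theorem 1

Run the learner of Proposition 5, and maintain a set $S$ of legal words, initially empty. Whenever it proposes $H$, add $T(f_H)$ to $S$.

If $f_H$ and $f_A$ differ on $S$, extract a counterexample and give it to the learner without an equivalence query. Otherwise submit $H$ to the teacher. If the teacher returns a counterexample, pass it on and add it to $S$, annotated with the updates of $A$. By Proposition 5 and Lemma 10, the whole procedure takes time $\mathrm{poly}(n,k,m)$.

Let $H_1,H_2,\dots$ be the hypotheses submitted to the teacher. The function $f_A$ agrees with $f_{H_i}$ on $T(f_{H_i})$, so Lemmas 7 and 8 give
$$1\le\operatorname{rk}f_{H_i}\le\operatorname{rk}f_A\le n^2+2n.$$
The function $f_{H_{i+1}}$ also agrees with $f_{H_i}$ on $T(f_{H_i})$, but differs from it on the $i$-th counterexample. By Lemma 8, $\operatorname{rk}f_{H_{i+1}}>\operatorname{rk}f_{H_i}$. Hence there are at most $n^2+2n$ equivalence queries.

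Let $H$ be the final hypothesis. Synchronous equivalence of two given DROCAs is decidable in polynomial time [12, Theorem 1]. For $s\le|H|$, the existence of a DROCA with at most $s$ states that is synchronously equivalent to $H$ is therefore expressible by a polynomial-size SAT instance. Its satisfying assignments encode such DROCAs. Binary search finds a minimal one with $O(\log|H|)=O(\log n)$ calls. ∎

## 5. Proof of Theorem 2

### A Behrend set

For a large integer $t$, put $\lambda=t^3$, $\beta=2^t$ and $X=(\lambda\beta)^t$. At least $\beta^t/(t\beta^2)$ vectors in $\{0,\dots,\beta-1\}^t$ have the same Euclidean norm. Read them as numbers in base $\lambda\beta$, obtaining $Y\subseteq\{0,\dots,X-1\}$.

Adding $\lambda$ such numbers causes no carries. By strict convexity of the Euclidean ball, members of $Y$ satisfy
$$y_1+\dots+y_\lambda=\lambda y\quad\Longrightarrow\quad y_1=\dots=y_\lambda=y. \tag{3}$$

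### The targets

Give each pair $(x,y)\in\{1,\dots,X\}\times Y$ an arbitrary *password* $\pi(x,y)\in\{0,1\}^\lambda$. The letters are $a,b,\#$, the symbols $[x]$ for $1\le x\le X$, and the pairs in $Y\times\{0,1\}$.

In every state, $a$ increments the counter, $b$ decrements it if it is positive, and the other letters leave it unchanged. Counter values thus reveal nothing about the passwords.

Put $M=(\lambda+1)X$. The states are $c_0,\dots,c_M$, the pairs $(j,v)$ with $0\le j\le\lambda$ and $0\le v\le M$, one accepting state, and a sink. The initial state is $c_0$. All transitions go to the sink, except the following, where $(x,y)$ ranges over all pairs.

* On $a$, go from $c_h$ to $c_{h+1}$ for $h<M$.
* On $[x]$, go from $c_{x+\lambda y}$ to $(0,x)$.
* On $(y,\pi(x,y)_{j+1})$, go from $(j,x+jy)$ to $(j+1,x+(j+1)y)$ for $j<\lambda$.
* On $b$ with positive counter, go from $(\lambda,v)$ to $(\lambda,v-1)$ for $v>0$.
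* On $\#$ with zero counter, go from $(\lambda,0)$ to the accepting state.

The third rule is deterministic because the state and $y$ determine $x$.

An accepted word starts with $a^{x+\lambda y}[x]$ and then reads letters with first coordinates $y_1,\dots,y_\lambda$. The final countdown forces $x+\sum_j y_j=x+\lambda y$, so all $y_j$ equal $y$ by (3). Call the words
$$a^{x+\lambda y}\,[x]\,(y,p_1)\cdots(y,p_\lambda)\,b^{x+\lambda y}\,\#\qquad(p\in\{0,1\}^\lambda)$$
the *candidates* of $(x,y)$. The language consists of exactly one candidate for each pair, namely the one with $p=\pi(x,y)$.

### The adversary

Suppose the learner makes at most $2^\lambda-2$ membership queries. A pair is *open* until its password is fixed.

Answer "no" to a membership query on a candidate of an open pair, and exclude that password. The answers to all other membership queries are already determined. Every open pair retains at least two possible passwords.

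At an equivalence query, choose an open pair whose candidates are shortest. If the hypothesis accepts one of its candidates, fix a possible password different from that candidate's. Otherwise fix any possible password. The hypothesis now errs on a candidate of this pair.

Return a shortest counterexample among the words that are not candidates of pairs still open. It is no longer than any candidate of an open pair. It is therefore a shortest counterexample however the remaining passwords are fixed.

After fewer than $X|Y|$ equivalence queries, some pair is open and two different target languages remain consistent with all answers. So the learner needs at least $X|Y|$ equivalence queries.

The targets have $n_t=(\lambda+2)(M+1)+2$ states and at most $3X+3\le n_t$ letters. Moreover,
$$\log_2 n_t=t^2+O(t\log t),\qquad \log_2(X|Y|)\ge2t^2-O(t).$$
Given $n$, take the largest $t$ with $n_t\le n$. Then $\log_2n=(1+o(1))t^2$. Hence $X|Y|\ge n^{2-o(1)}$ and $2^\lambda=n^{\omega(1)}$. ∎

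## 6. Learning without seeing the counter

From now on, $\mathrm{out}(w)=A(w)$.

### 6.1 Large counter updates and ε-moves

An *automaton of width $W$* chooses its transition from its state, the letter, and $\min(h,W)$, where $h$ is its counter. A transition either adds an integer of absolute value at most $W$, keeping the counter nonnegative, or resets to a configuration determined by $h\bmod p$ whose counter is below $W$. The initial counter is below $W$.

**Lemma 11.** An automaton of width $W$ with $s$ states can be converted in polynomial time into a DOCA with $sW$ states and the same reset periods. If it has no resets, the result is a DROCA.

*Proof.* Write $h=Wc+r$ with $0\le r<W$. Store $r$ in the state and $c$ in the counter. The value $\min(h,W)$ is determined by $r$ and a zero test on $c$. An addition changes $c$ by at most one. Finally, $h\bmod p$ is determined by $r$ and $c\bmod p$. ∎

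This also explains the normal form. Take a classical $n$-state automaton with unit updates and $\varepsilon$-moves. Combine each letter with the following $\varepsilon$-run, record in the state whether an accepting state was met, and send diverging runs to a state from which all further input is rejected. Treat the initial $\varepsilon$-run likewise.

A terminating $\varepsilon$-run raises the counter by at most $n$, since otherwise it repeats a state while climbing and diverges. From a counter value above $n$, an $\varepsilon$-run either stops within $n$ steps or enters a cycle. A cycle of nonnegative effect diverges. A cycle of effect $-p<0$ reaches zero in a state determined by the counter modulo $p$. We obtain an automaton of width $O(n)$ with $O(n)$ states.

Conversely, a reset is simulated by a cycle of decrementing $\varepsilon$-moves. Thus polynomial-time learnability transfers to the classical model.

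### 6.2 Representatives and components

In phase $N$, put
$$K=N^2,\qquad D=2N,\qquad \ell=27N^5.$$
Let $\Pi$ be $\{1,\dots,N\}$ for general DOCAs, $\{1\}$ for DOCAs with resets of period 1, and $\emptyset$ for DROCAs.

A word is *short* if its length is at most $\ell$, and *long* if its length is exactly $\ell+1$. Keep a list $U$ of short words, initially $(\varepsilon)$, and a list $U'$ of long words, initially empty.

For a short or long word $w$, let $\mathrm{rep}(w)$ be the first member $u$ of the corresponding list for which $w\equiv u$ is unrefuted. If there is none, append $w$ and put $\mathrm{rep}(w)=w$.

Abort if either list has more than $N(\ell+2)$ members. The members of each list are pairwise inequivalent and have counter values at most $\ell+1$, so this cannot happen for $N=n$.

The *component* of a pair of words $(x,y)$ keeps a list $Z$, initially $(\varepsilon)$. Each $z\in Z$ has the output claim
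$$A(xy^iz)=A(xz)\quad\text{for all }i\ge0.$$
For $z\in Z$ and $a\in\Sigma$, the *rule* for $(z,a)$ is the first unrefuted claim among the following.

* **Shift**, for $z'\in Z$ and $|\Delta|\le D$: $\quad xy^iza\equiv xy^{i+\Delta}z'$ for all $i\ge D$.
* **Reset**, for $p\in\Pi$: $\quad xy^iza\equiv xy^{\,i\bmod p}za$ for all $i\ge D$.

If all are refuted, append $za$ to $Z$ and use the trivial shift with $z'=za$ and $\Delta=0$. The list $Z$ is prefix-closed. The component *dies* if an output claim is refuted or if $|Z|>K$.

Call $(x,y)$ *good* if there are a state $q$ and integers $h>K$ and $1\le d\le N$ such that $xy^i$ reaches $(q,h+di)$ for all $i\ge0$.

**Lemma 12.** If $N=n$, the component of a good pair never dies.

*Proof.* We maintain the following invariant. For every $z\in Z$ there are a state $q_z$ and an integer $e_z$ with $|e_z|\le|z|$ such that
$$xy^iz\text{ reaches }(q_z,\ h+e_z+di)\quad\text{for all }i\ge0, \tag{4}$$
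and the pairs $(q_z,e_z\bmod d)$ are distinct.

The invariant gives $|Z|\le Nd\le K$ and makes all output claims true. By prefix-closure, $|z|<Nd$ for $z\in Z$. Thus all counters in (4) are positive, and a letter $a$ is processed by the same transition $\delta_1(q_z,a)$ for every $i$.

If that transition is a reset of period $p$, the reset claim for $p$ is true, so $za$ is not appended.

Otherwise $za$ satisfies (4), with $|e_{za}|\le|za|\le Nd$. Suppose its pair equals that of some $z'\in Z$. Then $\Delta=(e_{za}-e_{z'})/d$ is an integer with $|\Delta|\le2N=D$, and the corresponding shift claim is true. Hence $za$ is appended only if its pair is new, which preserves the invariant. ∎

The *configurations* of a component are the pairs $(z,i)$ with $z\in Z$ and $i\ge D$. The pair $(z,i)$ stands for the word $xy^iz$.

On a letter $a$, apply the rule for $(z,a)$. A shift with $i+\Delta\ge D$ leads to $(z',i+\Delta)$. In every other case the component *exits*, and its *exit word* is the right-hand side of the rule. Every exit word has length at most
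$$|x|+D|y|+K. \tag{5}$$

### 6.3 Plans for long words

A long word $w$ has two kinds of *plans*.

* A **cut** is a factorisation $w=xsv$ with $s\ne\varepsilon$. Its claim is $w\equiv xv$.
* A **pump** is a factorisation $w=xyzsv$ with $|s|>D|y|+K$, together with an integer $D\le r\le\ell$. Its claim is $w\equiv xy^rzv$, and its component is that of $(x,y)$.

A plan is *alive* if its claim is unrefuted and its component, if it has one, is not dead.

**Lemma 13.** If $N=n$, every long word has a plan that stays alive forever.

*Proof.* If two prefixes reach the same configuration, some cut has a true claim. Assume they all reach different configurations.

Put $G=9N^4$. Only $3NG=\ell$ configurations have counter below $3G$, so the counter first reaches $3G$ at some time $\tau\le\ell$. For $1\le j\le3G$, let $t_j$ be the last time at most $\tau$ at which the counter equals $j$.

The counter rises by at most one per step. Hence it stays above $j$ after $t_j$ until $\tau$, and $t_1<\dots<t_{3G}=\tau$. In particular, all steps between $t_1$ and $\tau$ use $\delta_1$ and none is a reset.

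Consider the $G/N$ intervals $[t_j,t_{j+N}]$ for $j=G,G+N,\dots,2G-N$. One has length at most $\ell N/G=3N^2$. Two of its $N+1$ times $t_j,\dots,t_{j+N}$ have the same state. Let $x$ and $xy$ be the prefixes ending at those times, and let $d$ be the counter increase on $y$. Then $1\le d\le N$ and $|y|\le3N^2$. Since $G>K$, the pair $(x,y)$ is good.

Classify the $G$ times $t_{2G+1},\dots,t_{3G}$ by state and by counter value modulo $d$. One class has at least $G/(Nd)$ members. Let $s$ be the factor between its first and last members. Then $s$ returns to its starting state, and its counter increase $e$ is a multiple of $d$ with
$$|s|\ge e\ge G/N-d\ge8N^3>D|y|+K.$$
Write $w=xyzsv$ and put $r=1+e/d$. Since $d\le|y|$ and $e\le G$, we have $D\le r\le\ell$. So these data form a pump.

The factor $z$ is read with positive counter and without resets. Consequently $xy^rz$ and $xyzs$ both reach the configuration of $xyz$ with its counter increased by $e$. The claim of the pump is therefore true, and its component never dies by Lemma 12. ∎

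For each $w\in U'$, use its first plan that is alive after all rules of its component, if any, have been computed. Abort if there is none. Define the *destination* of $w$ as follows.

* For a cut, it is $\mathrm{rep}(xv)$.
* For a pump, run the component from $(\varepsilon,r)$ on $zv$. If it does not exit, the destination is the configuration reached. If it exits with exit word $u$ and unread suffix $v'$, the destination is $\mathrm{rep}(uv')$.

In the last case, (5) gives
$$|uv'|\le|x|+D|y|+K+|zv|<|w|.$$
So $uv'$ is short. The same bound shows that every exit word of this component is short. This is the purpose of the lower bound on $|s|$: exits never create longer representatives.

### 6.4 Proof of Theorem 3

The hypothesis has a state for each $u\in U$, used with counter zero. It also has a state for each $z\in Z$ in each chosen component, used with counter values $i\ge D$. These states are accepting according to $A(u)$ and $A(xz)$, respectively. The initial state is $\varepsilon\in U$.

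On a letter $a$, the hypothesis moves as follows.

* From $u\in U$, go to $\mathrm{rep}(ua)$ if $ua$ is short, and to the destination of $\mathrm{rep}(ua)$ if $ua$ is long.
* From a component configuration, follow the rule. If it exits with exit word $u$, go to $\mathrm{rep}(u)$ with counter zero.

Words appended to the lists during this construction are processed in the same way.

**Size.** Put $W=(D+1)(\ell+1)$. Every destination has counter at most $\ell+D(\ell+1)<W$. A shift exits only when $i<2D\le W$, and the counter can then be cleared by subtracting $i$. Only reset rules require resets.

We therefore have an automaton of width $W=O(N^6)$, with at most $N(\ell+2)(K+1)=O(N^8)$ states and with periods in $\Pi$. Lemma 11 gives a hypothesis of size $O(N^{14})$ in the required class.

**Support.** On the automaton of width $W$, put $\alpha(u,0)=u$ and $\alpha(z,i)=xy^iz$. A step from $u$ with $ua$ short is justified by one representative claim. A step from a component is justified by its rule, followed by a representative claim if it exits.

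For a step from $u$ with $ua$ long, the chain starts with $ua\equiv\mathrm{rep}(ua)$ and the claim of the chosen plan. It continues with the rules used in computing the destination, if any, and possibly one final representative claim. The outputs are covered by construction and by the output claims. Thus the hypothesis is supported by unrefuted claims.

**Complexity.** During a phase, $U$ and $U'$ only grow and have polynomial length. Each member of $U'$ has polynomially many plans. Each component has at most $K$ words before dying, and hence polynomially many possible rules and exit words.

Every argument of $\mathrm{rep}$ is a one-letter extension of a member of $U$, the result of a cut, or an exit word followed by a possibly empty suffix of a member of $U'$. So only $\mathrm{poly}(N,k)$ claims occur in the entire phase, and each hypothesis is built in polynomial time. On an input $w$, the hypothesis counter is at most $W+D|w|$, so the chains of Lemma 4 have polynomial size. This proves (P1), and Lemma 13 gives (P2).

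Finally, language equivalence of DOCAs is in NL, hence in P [5]. The binary search of Section 4.4 therefore finds an equivalent automaton of minimum size in the chosen class with $O(\log n)$ SAT calls. ∎

## 7. What remains open

Theorem 2 uses an alphabet that grows with $n$, so it does not determine the optimal number of equivalence queries over a fixed alphabet. The polynomials in Theorem 3 have large degree. We do not know whether $O(n^2)$ equivalence queries suffice for polynomial-time learning without counter value queries.
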